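\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\def\psl{\mathrm{PSL}(2,\mathbb{R})}
\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\univcover{\widetilde{\mathrm{SL}}(2,\mathbb{R})}
\def\Sym{\mathrm{Sym}}
\def\PD{\mathrm{PD}}
\def\SW{\mathrm{SW}}
\def\ind{\mathrm{ind}}
\def\X{\mathcal{X}}
\def\Cl{\mathcal{P}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Components of $\psl$-representations and circle actions of fibered $3$-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the non-Teichm\"uller components of the space of $\psl$-representations of a surface group to construct actions of $3$-manifold groups on the circle. For a closed fibered $3$-manifold, we show that the non-vanishing of a Seiberg-Witten invariant forces the existence of a circle action with an explicit integral Euler class. When the first Betti number is one, this realizes about half of all the integral classes that the Milnor-Wood inequality allows. When the fiber is a punctured sphere, we obtain representations into $\psl$ itself, and for one-cusped manifolds they can be taken to be type-preserving.
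\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geqslant 2.$ By a \emph{circle action} of a group we mean an action on $S^1$ by orientation-preserving homeomorphisms. The Euler number of a circle action of $\pi_1(\Sigma)$ lies between $\chi(\Sigma)$ and $-\chi(\Sigma),$ by the Milnor-Wood inequality \cite{milnor,wood}. Goldman \cite{goldman} showed that each integer in this range is attained by representations into $\psl,$ and that those attaining it form one connected component. Ryu and Yang \cite{RY} obtained the corresponding classification for type-preserving representations of punctured surfaces. For punctured spheres their list contains exceptional components, on which no simple closed curve is hyperbolic.

One dimension higher, there is no such description of the Euler classes that occur; see \cite{yazdi} for a survey. The main sources of circle actions of a $3$-manifold group are the universal circles of taut foliations and of pseudo-Anosov flows \cite{CD,fenley}, and their modifications along singular orbits \cite{CD,BGH}. Each of these starts from a geometric structure on the manifold. The L-space conjecture \cite{BGW} suggests a different principle, that the non-vanishing of a gauge-theoretic invariant should by itself produce a one-dimensional action.

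Our aim is to prove a statement of this kind for all closed $3$-manifolds that fiber over the circle with fiber of genus at least two. Let $\varphi$ be an orientation-preserving diffeomorphism of $\Sigma,$ let $M$ be its mapping torus, and let $e_\Sigma\in \mathrm H^2(M;\ZZ)$ be the Euler class of the plane field tangent to the fibers. A representation of $\pi_1(\Sigma)$ extends to $\pi_1(M)$ exactly when its conjugacy class is fixed by $\varphi.$ Goldman's components are not compact, so fixed points can be lost at infinity. This happens on the Teichm\"uller component whenever $\varphi$ is pseudo-Anosov. Even then a circle action survives, namely Nielsen's action on the boundary of $\pi_1(\Sigma),$ whose Euler class is $e_\Sigma.$ We will see that on every component with non-zero Euler number, each fixed point predicted by algebraic topology survives in the same way.
\\

To state the results, let $A\in\mathrm H_1(M;\ZZ)$ and let $k=A\cdot\Sigma.$ A fixed point of $\varphi$ on the symmetric product $\Sym^k(\Sigma)$ is a union of periodic orbits, and so it determines a homology class in $M.$ Let $N(A)$ be the total index of the fixed points in the class $A.$ Up to a global sign, $N(A)$ is the Seiberg-Witten invariant of the spin$^c$ structure $\mathfrak s_A$ obtained by adding $\PD(A)$ to that of the fibration. See Section \ref{sec_sym}.

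\begin{theorem}\label{thm_main1}
Let $M$ be a closed oriented $3$-manifold that fibers over the circle with connected fiber $\Sigma$ of genus $g\geqslant 2.$ Let $A\in \mathrm H_1(M;\ZZ)$ with $0\leqslant A\cdot \Sigma< 2g-2.$ If $N(A)\neq 0,$ or equivalently if $\SW(\mathfrak s_A)\neq 0,$ then $\pi_1(M)$ has a circle action with Euler class
$$e_\Sigma+\PD(A)\in \mathrm H^2(M;\ZZ).$$
\end{theorem}

For $A\cdot\Sigma=1$ and a pseudo-Anosov monodromy, cancellation between indices does no harm.

\begin{theorem}\label{thm_main2}
Suppose that $\varphi$ is isotopic to a pseudo-Anosov homeomorphism, and let $\gamma\subset M$ be the closed orbit through any fixed point of that homeomorphism, singular or not. Then $\pi_1(M)$ has a circle action with Euler class $e_\Sigma+\PD[\gamma].$
\end{theorem}

The values of these Euler classes on the fiber can be read off from the action $\varphi_*$ on $\mathrm H_1(\Sigma;\ZZ).$ Define integers $a_k$ by
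\begin{equation}\label{eq_zeta}
\sum_{k\geqslant 0}a_kx^k=\frac{\det(1-x\varphi_*)}{(1-x)^2}.
\end{equation}

\begin{corollary}\label{cor_numbers} Let $M$ be as in Theorem \ref{thm_main1}.
\begin{enumerate}[(1)]
\item If $0\leqslant k<2g-2$ and $a_k\neq 0,$ then $\pi_1(M)$ has circle actions with Euler numbers $\pm(2g-2-k)$ on the fiber.
\item If $\varphi_*$ is the identity modulo a prime larger than $2g-2,$ then an integer $n$ is the Euler number on the fiber of a circle action of $\pi_1(M)$ if and only if
$$\chi(\Sigma)\leqslant n\leqslant-\chi(\Sigma).$$
In particular, this holds for a cyclic cover of any $M,$ of degree bounded in terms of $g.$
\end{enumerate}
\end{corollary}

Combining Theorem \ref{thm_main1} with the wall-crossing formula gives a result with no hypothesis on the invariants.

\begin{corollary}\label{cor_half}
Let $M$ be as in Theorem \ref{thm_main1}, with $b_1(M)=1.$ Let $e\in \mathrm H^2(M;\ZZ)$ satisfy $2-2g<\langle e,\Sigma\rangle<0$ and $\langle e,\Sigma\rangle\neq 1-g.$ Then at least one of $e$ and $e_\Sigma-e$ is the Euler class of a circle action of $\pi_1(M).$

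Consequently, if $\tau$ is the order of the torsion subgroup of $\mathrm H_1(M;\ZZ),$ then at least $(2g-4)\tau$ of the $(4g-6)\tau$ classes with $0<|\langle e,\Sigma\rangle|<2g-2$ are Euler classes of circle actions.
\end{corollary}

\begin{remark}
For a fixed genus $g\geqslant 3,$ the number of classes in Corollary \ref{cor_half} is unbounded. Modifying the suspension flow along its singular orbits gives only boundedly many. Some hypothesis is needed in Corollary \ref{cor_numbers} (1): in Remark \ref{rmk_sharp} we give manifolds for which the condition $a_k\neq0$ is also necessary.
\end{remark}

On the exceptional components of \cite{RY} we can do better, and find fixed points in the component itself. Following \cite{RY}, write $\mathcal R_n^s(\Sigma_{0,p})$ for the space of type-preserving representations of the $p$-punctured sphere with relative Euler class $n$ and sign $s.$

\begin{theorem}\label{thm_main3}
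Let $M$ be the mapping torus of an orientation-preserving diffeomorphism $\varphi$ of $\Sigma_{0,p},$ with $p\geqslant 3.$
\begin{enumerate}[(1)]
\item Let $\alpha_1,\dots,\alpha_p$ be positive numbers with sum less than $1,$ constant on each $\varphi$-orbit of punctures. Then there is a non-elementary representation $\pi_1(M)\to\psl$ that sends the loop around the $i$-th puncture to a rotation by the angle $2\pi\alpha_i.$
\item If $M$ has one cusp, then there is a non-elementary representation $\pi_1(M)\to\psl$ that sends the cusp group into a parabolic subgroup, and whose restriction to the fiber lies in the exceptional component $\mathcal R_1^{(+1,\dots,+1)}(\Sigma_{0,p}).$
\end{enumerate}
\end{theorem}

\begin{remark}
Two limits of these results should be kept in mind. The actions in Theorem \ref{thm_main1} are by homeomorphisms, and we do not prove that they are projective. Also, the method needs a fibration, so it does not reach rational homology spheres and proves no new case of the L-space conjecture.
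\end{remark}

\begin{remark}
The idea that a non-zero Lefschetz number on a non-compact semialgebraic set yields a fixed point at infinity is due to Brumfiel \cite{brumfiel2}. For the compactifications of character varieties in which such points live, see \cite{brumfiel1,BIPP}, and see Wolff \cite{wolff} for the Euler number at infinity. Our Proposition \ref{prop_cell} is a version of Brumfiel's theorem that remembers the Nielsen class, which is what determines the Euler class on $M.$ The symmetric products enter through Hitchin's description of the components \cite{hitchin}, and Theorem \ref{thm_main3} rests on the work of Deroin and Tholozan \cite{DT}. Different links between gauge theory and $\psl$-representations of $3$-manifold groups were studied by Haydys \cite{haydys} and by Dunfield and Rasmussen \cite{DR}.
\end{remark}

The plan of the paper is the following. Section 2 collects the background. In Section 3, we find approximate fixed points in every essential fixed point class. In Section 4, we compute their Euler classes and pass to a limit, which proves Theorem \ref{thm_main1}, Theorem \ref{thm_main2} and the corollaries. Section 5 treats the punctured spheres.

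\section{Preliminary}

Until the end of Section 4, $\Sigma$ is closed of genus $g\geqslant 2.$ We write $\Pi=\pi_1(\Sigma)$ and $\Gamma=\pi_1(M).$ Fix a lift $\widetilde\varphi$ of $\varphi$ to the universal cover $\widetilde \Sigma,$ and let $\varphi_\#(\gamma)=\widetilde\varphi\gamma\widetilde\varphi^{-1}$ for $\gamma\in\Pi.$ Then $M=(\widetilde\Sigma\times\RR)/\Gamma,$ where $\Gamma$ is generated by $\Pi$ and by
$$t(x,u)=(\widetilde\varphi(x),u-1).$$
Thus $t\gamma t^{-1}=\varphi_\#(\gamma).$ Let $\nu:\Gamma\to\ZZ$ be the homomorphism with kernel $\Pi$ and $\nu(t)=1.$ The fibers are co-oriented by increasing $u,$ and $\langle \PD(A),\Sigma\rangle=A\cdot\Sigma.$

\subsection{The Euler classes}\label{sec_euler}

We identify $S^1$ with $\RR/\ZZ,$ and also with the boundary of $\HH.$ Since $M$ is aspherical, the fundamental group of an oriented circle bundle over $M$ is a central extension of $\Gamma$ by $\ZZ.$ The class of this extension in $\mathrm H^2(\Gamma;\ZZ)=\mathrm H^2(M;\ZZ)$ is the Euler class of the bundle. The Euler class of a circle action is that of the associated flat bundle. Conjugating an action by a reflection changes the sign of its Euler class.

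The \emph{order type} of a triple of points of $S^1$ records which of them coincide and, if they are distinct, their cyclic order. For $x,y\in \RR/\ZZ,$ let $\delta(x,y)\in[0,1)$ represent $y-x,$ and put
$$\epsilon(x,y,w)=\delta(x,y)+\delta(y,w)-\delta(x,w)\in\{0,1\}.$$
This number depends only on the order type of $(x,y,w).$ Given a circle action and a point $x$ with a lift $\widetilde x\in\RR,$ lift each $a\in\Gamma$ so that it sends $\widetilde x$ into $[\widetilde x,\widetilde x+1).$ The cocycle of the central extension with respect to these lifts is
\begin{equation}\label{eq_cocycle}
(a,b)\mapsto \epsilon(x,ax,abx).
\end{equation}
See \cite[Section 6]{ghys}. We will use the following two standard facts.

\begin{lemma}\label{lem_finite}
There is a finite set $B\subset\Gamma\times\Gamma$ such that two integral $2$-cocycles on $\Gamma$ that agree on $B$ are cohomologous.
\end{lemma}
\begin{proof}
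There is a chain homotopy equivalence from the cellular chain complex of a finite cell decomposition of $M$ to the bar complex of $\Gamma.$ Let $B$ consist of the pairs that appear in the images of the $2$-cells. Two cocycles that agree on $B$ pull back to the same cellular cocycle.
\end{proof}

\begin{lemma}\label{lem_realize}
Suppose that $\Gamma$ acts on a non-empty countable set $\Omega,$ preserving a cyclic order. Then there are a circle action of $\Gamma$ and an equivariant injection $\Omega\to S^1$ that preserves the cyclic order.
\end{lemma}
\begin{proof}
Replace each point of $\Omega$ by an interval ordered like $\mathbb Q.$ The resulting cyclic order on $\Omega\times\mathbb Q$ is countable and dense, hence isomorphic to that of $\mathbb Q/\ZZ.$ Let $\Gamma$ act through the first factor. This action extends to $\RR/\ZZ$ by homeomorphisms, and $\omega\mapsto(\omega,0)$ is the required injection.
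\end{proof}

\subsection{Fixed point classes}\label{sec_nielsen}

Let $\Psi$ be a continuous self-map of a space $X.$ A \emph{twisted path} is a path $c:[0,1]\to X$ with $\Psi(c(1))=c(0).$ The path components of the space of twisted paths are the \emph{fixed point classes} of $\Psi,$ and we denote the set of them by $\Cl(\Psi).$ The fixed points of $\Psi$ are the constant twisted paths.

If $X$ is a compact polyhedron, then the fixed points in a class $P$ have a total index $\ind(P)\in\ZZ.$ The indices add up to the Lefschetz number. A class of non-zero index is called \emph{essential}, and it contains a fixed point.

For a general $X,$ a \emph{finite model} of $(X,\Psi)$ consists of a compact connected polyhedron $Y,$ a self-map $h$ of $Y,$ a homotopy equivalence $s:Y\to X,$ and a homotopy $\{H_u\}_{u\in[0,1]}$ from $\Psi s$ to $sh.$ A finite model induces a bijection $\Cl(h)\to\Cl(\Psi).$ It sends a twisted path $c$ to the path $u\mapsto H_u(c(1))$ followed by $s\circ c.$ The following is the homotopy type invariance of Nielsen theory.

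\begin{theorem}[{\cite[Chapter I, Sections 4 and 5]{jiang}}]\label{thm_nielsen}
The indices transported to $\Cl(\Psi)$ from a finite model do not depend on the model.
\end{theorem}

We can therefore speak of essential classes whenever a finite model exists.

\subsection{Symmetric products}\label{sec_sym}

The space $\Sym^k(\Sigma)$ of effective divisors of degree $k$ is a compact polyhedron. Let $\varphi_k$ be the self-map that $\varphi$ induces on it. A twisted path $\{D_u\}$ for $\varphi_k$ can be written as a sum of $k$ paths in $\Sigma.$ Their graphs, oriented by increasing $u,$ form a $1$-cycle in $M.$ The homology class $A(P)$ of this cycle depends only on the fixed point class $P$ of the path, and $A(P)\cdot\Sigma=k.$ We define
$$N(A)=\sum_{P:\,A(P)=A}\ind(P).$$
By Macdonald's description of the rational homology of symmetric products \cite{macdonald}, the Lefschetz number of $\varphi_k$ is the coefficient $a_k$ in \eqref{eq_zeta}. Hence
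\begin{equation}\label{eq_sum}
\sum_{A\cdot\Sigma=k}N(A)=a_k.
\end{equation}

The same computation, with coefficients twisted by the characters of $\mathrm H_1(M;\ZZ),$ identifies $\sum N(A)[A]$ with the homological Lefschetz zeta function of $\varphi;$ compare \cite{salamon}. This zeta function is the maximal abelian torsion of $M$ \cite{HL}, which equals the Seiberg-Witten invariant by Meng-Taubes \cite{MT} and Turaev \cite{turaev}. We record the outcome. Here $\mathfrak s_A$ is the spin$^c$ structure of the plane field tangent to the fibers, twisted by $\PD(A),$ so that $c_1(\mathfrak s_A)=e_\Sigma+2\PD(A).$

\begin{theorem}[\cite{HL,MT,turaev}]\label{thm_SW}
\begin{enumerate}[(1)]
\item $N(A)=\pm\SW(\mathfrak s_A),$ with a sign independent of $A.$ If $b_1(M)=1,$ the invariant is taken in the chamber where it vanishes for $A\cdot\Sigma<0.$
\item Suppose that $b_1(M)=1,$ and define $A^*$ by $\PD(A^*)=-e_\Sigma-\PD(A),$ so that $\mathfrak s_{A^*}$ is conjugate to $\mathfrak s_A.$ Then
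$$|N(A)-N(A^*)|=|A\cdot\Sigma-g+1|.$$
\end{enumerate}
\end{theorem}

Part (2) is the wall-crossing formula combined with the conjugation symmetry. The construction of the circle actions does not use Theorem \ref{thm_SW}. It is needed only for the Seiberg-Witten formulation of Theorem \ref{thm_main1} and for Corollary \ref{cor_half}.

\subsection{Some results of Goldman and Hitchin}

Fix $0\leqslant k<2g-2.$ Let $\mathcal H$ be the space of representations $\Pi\to\psl$ with Euler number $\chi(\Sigma)+k,$ and let $\X$ be its quotient by conjugation. By \cite{goldman}, $\mathcal H$ is a connected component of the space of all representations. Its elements are non-elementary, because their Euler number is not zero. Conjugation acts freely and properly on non-elementary representations, so $\mathcal H\to\X$ is a principal bundle. We study the homeomorphism
$$\Psi:\X\to\X,\qquad \Psi[\rho]=[\rho\circ\varphi_\#^{-1}].$$

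Let $m$ be a Riemannian metric on $\Sigma$ and let $D=\sum k_ix_i\in\Sym^k(\Sigma).$ There is a unique hyperbolic cone metric conformal to $m$ whose cone angle at each $x_i$ is $2\pi(k_i+1)$ \cite{mcowen,troyanov}. Its developing map is a holomorphic map $\widetilde\Sigma\to\HH$ branched along $D,$ and its holonomy gives a point $\mathrm{hol}(m,D)\in\X.$

\begin{theorem}[{\cite[Theorem 10.8 and Section 11]{hitchin}}]\label{thm_hitchin}
For each $m,$ the space $\X$ is homeomorphic to a vector bundle over $\Sym^k(\Sigma)$ whose zero section is $D\mapsto\mathrm{hol}(m,D).$ In particular, this map is a homotopy equivalence.
\end{theorem}

In Hitchin's parametrization the zero section consists of the Higgs fields with vanishing determinant. These correspond to the representations whose equivariant harmonic map is holomorphic, and that map is the developing map above.

\section{An approximate fixed point property}

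In this section we show that an essential class contains a twisted path along which any prescribed finite amount of order information is constant.

For a triple $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\Pi^3$ and $\rho\in\mathcal H,$ let $T_\gamma(\rho)$ record which of the $\rho(\gamma_i)$ are hyperbolic and, if all three are, the order type of their attracting fixed points. This is invariant under conjugation, so $T_\gamma$ is a function on $\X$ with finitely many values. We call it a \emph{test}.

\begin{theorem}\label{thm_approx}
Let $P\in\Cl(\Psi)$ be essential. For any finite set of tests, $P$ contains a twisted path along which each of these tests is constant.
\end{theorem}

The proof needs Lemma \ref{lem_semialg} and Proposition \ref{prop_cell} below.

\begin{lemma}\label{lem_semialg}
The space $\X$ is homeomorphic to a semialgebraic set in which the level sets of all tests are semialgebraic.
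\end{lemma}
\begin{proof}
Identify $\psl$ with the matrix group $\mathrm{SO}_0(2,1),$ and fix a finite generating set $S$ of $\Pi.$ Then $\mathcal H$ is a semialgebraic subset of a vector space $V$ of tuples of matrices.

For $\rho\in\mathcal H,$ consider the function $y\mapsto\sum_{\gamma\in S}\cosh d(y,\rho(\gamma)y)$ on $\HH.$ It is strictly convex because $\rho$ preserves no geodesic, and it is proper because $\rho$ fixes no point at infinity. So it has a unique critical point, which depends continuously on $\rho.$ Let $\mathcal H_0\subset\mathcal H$ be the semialgebraic subset where this point is the base point of $\HH.$ Then $\X$ is homeomorphic to $\mathcal H_0/\mathrm{SO}(2).$

A finite set of generators of the ring of $\mathrm{SO}(2)$-invariant polynomials on $V$ gives a proper polynomial map that embeds $V/\mathrm{SO}(2)$ in a Euclidean space. The level sets of the tests are invariant semialgebraic subsets of $\mathcal H_0.$ By the Tarski-Seidenberg theorem, their images and the image of $\mathcal H_0$ are semialgebraic.
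\end{proof}

\begin{proposition}\label{prop_cell}
Let $X$ be a connected semialgebraic set, let $\Psi:X\to X$ be continuous, and let $X_1,\dots,X_l$ be semialgebraic subsets of $X.$ Then $(X,\Psi)$ has a finite model. Moreover, each essential class contains a twisted path whose image, for every $i,$ is either contained in $X_i$ or disjoint from it.
\end{proposition}
\begin{proof}
We may assume that $X$ is bounded. Apply the triangulation theorem \cite[Theorem 9.2.1]{BCR} to its closure. This lets us assume that $X$ and all the $X_i$ are unions of open simplices of a finite simplicial complex $K.$

Let $b_\sigma$ be the barycenter of the open simplex $\sigma.$ Let $Y$ be the full subcomplex of the barycentric subdivision spanned by the $b_\sigma$ with $\sigma\subset X.$ A point $x$ of $K$ has barycentric coordinates $x=\sum x_\sigma b_\sigma$ in the subdivision. The simplices with $x_\sigma>0$ form a chain, and the largest of them is the open simplex $\sigma(x)$ that contains $x.$ It follows that $Y\subset X,$ and that
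$$r(x)=\frac{\sum_{\sigma\subset X}x_\sigma b_\sigma}{\sum_{\sigma\subset X}x_\sigma}$$
defines a continuous retraction $X\to Y.$ Put $r_u(x)=(1-u)x+u\,r(x).$ The coefficient of $b_{\sigma(x)}$ in $r_u(x)$ stays positive, and no new vertex appears. Therefore
\begin{equation}\label{eq_samecell}
r_u(x)\in\sigma(x)\quad\text{for all }x\in X\text{ and }u\in[0,1].
\end{equation}
In particular, $r_u$ is a deformation retraction of $X$ onto $Y.$

The polyhedron $Y,$ the map $h=r\circ\Psi|_Y,$ the inclusion $Y\to X$ and the homotopy $H_u=r_u\circ\Psi|_Y$ form a finite model. Let $P$ be an essential class of $\Psi.$ By Theorem \ref{thm_nielsen}, the corresponding class of $h$ contains a fixed point $y.$ By the definition of the bijection $\Cl(h)\to\Cl(\Psi),$ the twisted path
$$c(u)=r_u(\Psi(y)),$$
which runs from $\Psi(y)$ to $y,$ belongs to $P.$ By \eqref{eq_samecell}, it stays in one open simplex.
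\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_approx}]
By Lemma \ref{lem_semialg}, we can apply Proposition \ref{prop_cell} to $\X$ and the level sets of the given tests.
\end{proof}

\section{Closed surfaces}

We first attach an Euler class to each fixed point class of $\Psi.$ Lift a twisted path in $\X$ to a path $\{\rho_u\}_{u\in[0,1]}$ in $\mathcal H.$ Then $\rho_1$ is conjugate to $\rho_0\circ\varphi_\#.$ As $\psl$ is connected, we can choose the lift so that $\rho_1=\rho_0\circ\varphi_\#.$ We then extend it to all $u\in\RR$ by
\begin{equation}\label{eq_periodic}
\rho_{u+1}=\rho_u\circ\varphi_\#.
\end{equation}
By \eqref{eq_periodic}, the formulas
\begin{equation}\label{eq_action}
\gamma(u,\xi)=(u,\rho_u(\gamma)\xi)\ \text{ for }\gamma\in\Pi,\qquad t(u,\xi)=(u-1,\xi)
\end{equation}
define an action of $\Gamma$ on $\RR\times S^1.$ Hence $(\widetilde\Sigma\times\RR\times S^1)/\Gamma$ is an oriented circle bundle over $M.$ Its fundamental group is the group of lifts of the maps \eqref{eq_action} to $\RR\times\RR.$

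Two choices of $\{\rho_u\}$ are conjugate by a periodic path in $\psl,$ so they give isomorphic bundles. A homotopy of twisted paths gives a bundle over $M\times[0,1].$ So the Euler class of the bundle depends only on the class $P$ of the twisted path, and we denote it by $e(P)\in\mathrm H^2(M;\ZZ).$

This bundle comes with a flat structure along each fiber of $M,$ but not in the transverse direction. We compute $e(P)$ in Subsection \ref{sub_compute}. In Subsection \ref{sub_limit}, we show that the bundle has a flat structure over all of $M$ when $P$ is essential.

\subsection{The Euler class of a fixed point class}\label{sub_compute}

\begin{proposition}\label{prop_euler}
There is an index-preserving bijection $\Cl(\varphi_k)\to\Cl(\Psi),$ written $Q\mapsto P,$ such that
$$e(P)=e_\Sigma+\PD(A(Q)).$$
\end{proposition}

Choose a smooth family of Riemannian metrics $\{m_u\}_{u\in\RR}$ on $\Sigma$ with $m_{u+1}=\varphi^*m_u,$ and put $s_u(D)=\mathrm{hol}(m_u,D).$ To prove the proposition, we need the following lemma.

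\begin{lemma}\label{lem_cont}
The cone metric associated with $(m_u,D)$ depends continuously on $(u,D),$ in the $C^2$ topology on compact sets disjoint from $D.$ In particular, $s_u(D)$ is continuous in $(u,D).$
\end{lemma}
\begin{proof}
Let $\Delta_u,$ $K_u$ and $V_u$ be the Laplacian, the curvature and the area of $m_u.$ Let $G$ be the solution with mean zero of $\Delta_uG=2\pi\delta_D-2\pi k/V_u,$ where $\delta_D$ is the sum of the Dirac masses at $D.$ The function $F=e^{2G}$ vanishes exactly on $D,$ and it depends continuously on $(u,D)$ in $C^{0,1/2}(\Sigma).$ The cone metric is $Fe^{2w}m_u,$ where $w$ is the unique solution of
$$\Delta_uw=Fe^{2w}+K_u+2\pi k/V_u.$$
The linearization of this equation is $\Delta_u-2Fe^{2w}.$ It is an isomorphism from $C^{2,1/2}(\Sigma)$ to $C^{0,1/2}(\Sigma),$ since $F\geqslant 0$ and $F\not\equiv0.$ By the implicit function theorem, $w$ is continuous in $(u,D).$ The last assertion follows because the holonomy can be computed along loops that avoid $D.$
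\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_euler}]
By the uniqueness of the cone metric, $\Psi\circ s_1=s_0\circ\varphi_k.$ By Theorem \ref{thm_hitchin} and Lemma \ref{lem_cont}, the space $\Sym^k(\Sigma),$ the map $\varphi_k,$ the equivalence $s_0$ and the homotopy $H_u=\Psi\circ s_u$ form a finite model of $(\X,\Psi).$ This gives the index-preserving bijection.

It sends a twisted path $\{D_u\}$ to the path $u\mapsto\Psi s_u(D_1)$ followed by $u\mapsto s_0(D_u).$ Through twisted paths, we can slide the first segment to the end, where it becomes $u\mapsto s_u(D_1).$ The result is homotopic, with its endpoints fixed, to
$$u\mapsto s_u(D_u).$$
So this last path represents $P.$

The divisors with a repeated point have real codimension two. We may therefore choose $\{D_u\}$ in $Q$ so that it traces out a smooth closed braid $\beta\subset M$ transverse to the fibers. Then $[\beta]=A(Q).$

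Let $f_u:\widetilde\Sigma\to\HH$ be developing maps of the cone metrics associated with $(m_u,D_u),$ and let $\rho_u$ be their holonomies. By Lemma \ref{lem_cont}, we can choose them so that $f_u$ and its differential are continuous in $u$ away from $\beta.$ After composing with a path in $\psl,$ we may assume that $f_1=f_0\circ\widetilde\varphi,$ and we extend by $f_{u+1}=f_u\circ\widetilde\varphi.$ Then $\{\rho_u\}$ satisfies \eqref{eq_periodic}.

Replacing $S^1$ by $\HH$ in \eqref{eq_action} gives an $\HH$-bundle over $M.$ Outside a thin tubular neighborhood $U$ of $\beta,$ the maps $f_u$ define a continuous section of this bundle. Extend the section over $U,$ and let $L$ be the pull-back by it of the tangent bundle along the $\HH$-fibers. Following geodesic rays to infinity identifies the unit circle bundle of $L$ with the circle bundle of $\{\rho_u\}.$ Hence $e(L)=e(P).$

Let $E$ be the complex line bundle tangent to the fibers of $M.$ The differentials of the $f_u$ give a nowhere vanishing section of $\mathrm{Hom}_{\mathbb C}(E,L)$ over $M\setminus U.$ Consider a meridian disk of $U$ lying in the fiber over $u.$ As $\HH$ is contractible, our section over this disk is homotopic to $f_u$ relative to the boundary. The derivative of the holomorphic map $f_u$ has exactly one zero on the disk, and the zero is simple. So the obstruction to extending the nowhere vanishing section over the disk equals $1.$ It follows that
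$$e(P)-e_\Sigma=c_1\big(\mathrm{Hom}_{\mathbb C}(E,L)\big)=\PD[\beta].\qedhere$$
\end{proof}

\subsection{The limiting circle action}\label{sub_limit}

\begin{theorem}\label{thm_limit}
If $P\in\Cl(\Psi)$ is essential, then $e(P)$ is the Euler class of a circle action of $\Gamma.$
\end{theorem}

The following lemma provides the base point of the action.

\begin{lemma}\label{lem_hyp}
There is a finite subset of $\Pi$ of which every $\rho\in\mathcal H$ sends at least one element to a hyperbolic element.
\end{lemma}
\begin{proof}
Take a finite generating set, together with the commutators of all pairs of generators. If two non-hyperbolic elements of $\psl$ do not commute, then their commutator has trace greater than $2.$ So a representation that sends no element of this set to a hyperbolic element is abelian, and has Euler number $0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
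We first construct an invariant cyclic order, and then compare its cocycle with that of the bundle.
\medskip

Enumerate the tests. By Theorem \ref{thm_approx}, for each $j$ there is a twisted path in $P$ along which the first $j$ tests are constant. Let $\{\rho^j_u\}_{u\in\RR}$ be a lift of it that satisfies \eqref{eq_periodic}. After passing to a diagonal subsequence, we may assume that for each triple $\gamma$ the value $T_\gamma(\rho_0^j)$ is independent of $j$ for $j$ large. Call this value $T(\gamma).$

For $l\in\ZZ,$ equation \eqref{eq_periodic} gives
\begin{equation}\label{eq_shift}
T_\gamma(\rho^j_{u+l})=T_{\varphi_\#^l(\gamma)}(\rho_u^j).
\end{equation}
So $T_\gamma(\rho_u^j)$ is constant on $[l,l+1]$ once $j$ is large. Consecutive unit intervals share an endpoint, and therefore:
\begin{itemize}
\item[($*$)] for each triple $\gamma$ and each $R>0,$ if $j$ is large enough, then $T_\gamma(\rho_u^j)=T(\gamma)$ for all $u\in[-R,R].$
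\end{itemize}
From ($*$) and \eqref{eq_shift} we get $T(\varphi_\#(\gamma))=T(\gamma).$ A test is also unchanged when its triple is conjugated by an element of $\Pi.$ Hence $T$ is invariant under the action of $\Gamma$ on $\Pi^3$ by conjugation.

By Lemma \ref{lem_hyp}, there is a $\gamma_0\in\Pi$ such that $\rho_0^j(\gamma_0)$ is hyperbolic for all large $j.$ By the invariance of $T,$ the same holds for $a\gamma_0a^{-1},$ for each $a\in\Gamma.$ Let $\xi^j_a(u)$ be the attracting fixed point of $\rho_u^j(a\gamma_0a^{-1}).$ By ($*$), for $j$ large this is a continuous function of $u$ on any given bounded interval. Also by ($*$), for $a,b,c\in\Gamma$ and $j$ large, the order type of $\big(\xi_a^j(u),\xi_b^j(u),\xi_c^j(u)\big)$ is independent of $j$ and of $u$ in that interval.

Say that $a\sim b$ if $\xi^j_a(0)=\xi_b^j(0)$ for all large $j,$ and let $\Omega=\Gamma/{\sim}.$ The eventual order types define a cyclic order on $\Omega,$ because on each finite subset they come from actual points of $S^1.$ By the invariance of $T,$ left multiplication preserves both $\sim$ and this order. Lemma \ref{lem_realize} now gives a circle action of $\Gamma.$ Let $x\in S^1$ be the image of the class of $1.$ For all $a,b\in\Gamma,$ we have
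\begin{equation}\label{eq_agree}
\epsilon(x,ax,abx)=\epsilon\big(\xi_1^j(0),\xi_a^j(0),\xi_{ab}^j(0)\big)\quad\text{for all large }j.
\end{equation}
\smallskip

It remains to show that this action has Euler class $e(P).$ Let $B$ be as in Lemma \ref{lem_finite}. Let $B'$ be the finite set of the elements $a,$ $b$ and $ab$ with $(a,b)\in B,$ and let $R$ bound $|\nu|$ on $B'.$ Fix $j$ so large that \eqref{eq_agree} holds on $B,$ and that the conclusion of ($*$) holds on $[-2R,2R]$ for all triples of elements $a\gamma_0a^{-1}$ with $a\in B'\cup\{1\}.$ We drop $j$ from the notation, and consider the action \eqref{eq_action} of $\Gamma$ on $\RR\times S^1.$

Write $a\in B'$ as $a=\gamma t^{\nu(a)}$ with $\gamma\in\Pi.$ Then $\rho_u(a\gamma_0a^{-1})=\rho_u(\gamma)\rho_{u+\nu(a)}(\gamma_0)\rho_u(\gamma)^{-1},$ and so
\begin{equation}\label{eq_equivariant}
a\big(u+\nu(a),\,\xi_1(u+\nu(a))\big)=\big(u,\xi_a(u)\big)\quad\text{for }|u|\leqslant R.
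\end{equation}
Choose a continuous lift $\eta:[-2R,2R]\to\RR$ of $\xi_1.$ For a lift $\widetilde a$ of $a$ to $\RR\times\RR,$ define $\eta_a:[-R,R]\to\RR$ by
$$\widetilde a\big(u+\nu(a),\,\eta(u+\nu(a))\big)=\big(u,\eta_a(u)\big).$$
By \eqref{eq_equivariant}, $\eta_a$ is a continuous lift of $\xi_a.$ By the choice of $j,$ the points $\xi_a(u)$ and $\xi_1(u)$ coincide either for all $u\in[-R,R]$ or for none. Hence the integer part of $\eta_a-\eta$ is constant, and we can choose $\widetilde a$ so that
\begin{equation}\label{eq_normalized}
\eta_a(u)-\eta(u)=\delta\big(\xi_1(u),\xi_a(u)\big)\in[0,1)\quad\text{for all }|u|\leqslant R.
\end{equation}
For the elements of $\Gamma$ outside $B',$ choose the lifts arbitrarily. The cocycle $\kappa$ of these lifts represents $e(P).$

Let $(a,b)\in B.$ The lift $\widetilde b$ sends the point $q=\big(\nu(ab),\eta(\nu(ab))\big)$ to $\big(\nu(a),\eta_b(\nu(a))\big).$ By \eqref{eq_normalized} at $u=\nu(a),$ the second coordinate lies in $\big[\eta(\nu(a)),\eta(\nu(a))+1\big).$ On each line $\{u\}\times\RR,$ the map $\widetilde a$ is increasing and commutes with the unit translation. So the second coordinate of $\widetilde a\,\widetilde b(q)$ lies in $[\eta_a(0),\eta_a(0)+1).$ It is a lift of $\xi_{ab}(0),$ and therefore it equals
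$$\eta(0)+\delta\big(\xi_1(0),\xi_a(0)\big)+\delta\big(\xi_a(0),\xi_{ab}(0)\big).$$
On the other hand, the second coordinate of $\widetilde{ab}(q)$ is $\eta(0)+\delta\big(\xi_1(0),\xi_{ab}(0)\big).$ Subtracting, and using \eqref{eq_agree}, we obtain
$$\kappa(a,b)=\epsilon\big(\xi_1(0),\xi_a(0),\xi_{ab}(0)\big)=\epsilon(x,ax,abx).$$
Thus $\kappa$ agrees on $B$ with the cocycle \eqref{eq_cocycle} of the circle action. By Lemma \ref{lem_finite}, the action has Euler class $e(P).$
\end{proof}

\subsection{Proofs of Theorem \ref{thm_main1} and Theorem \ref{thm_main2}}

\begin{proof}[Proof of Theorem \ref{thm_main1}]
Let $k=A\cdot\Sigma.$ Since $N(A)\neq0,$ there is an essential class $Q\in\Cl(\varphi_k)$ with $A(Q)=A.$ By Proposition \ref{prop_euler}, it corresponds to an essential class $P\in\Cl(\Psi)$ with $e(P)=e_\Sigma+\PD(A).$ Theorem \ref{thm_limit} gives the action. The Seiberg-Witten formulation follows from Theorem \ref{thm_SW} (1).
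\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Each fixed point of a pseudo-Anosov homeomorphism of a closed surface has non-zero index and is the only fixed point in its class \cite{JG}. An isotopy identifies the mapping tori and the essential classes. So $\varphi=\varphi_1$ has an essential class $Q$ with $A(Q)=[\gamma].$ Now apply Proposition \ref{prop_euler} and Theorem \ref{thm_limit} with $k=1.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_numbers}]
If $a_k\neq0,$ then by \eqref{eq_sum} some $A$ with $A\cdot\Sigma=k$ has $N(A)\neq0.$ Theorem \ref{thm_main1} gives an action with Euler number $2-2g+k$ on the fiber. Conjugating by a reflection gives the opposite number. This proves (1).

Suppose that $\varphi_*$ is the identity modulo a prime $\ell>2g-2.$ By \eqref{eq_zeta},
$$a_k\equiv(-1)^k\binom{2g-2}{k}\not\equiv0\pmod\ell$$
for $0\leqslant k<2g-2.$ So (1) gives all the non-zero integers in the stated range, and the trivial action gives $0.$ The converse is the Milnor-Wood inequality. For the last assertion, replace $\varphi$ by its power whose exponent is the order of $\mathrm{Sp}(2g,\ZZ/\ell\ZZ).$
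\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_half}]
Define $A$ by $e=e_\Sigma+\PD(A),$ and let $k=A\cdot\Sigma.$ Then $0<k<2g-2$ and $k\neq g-1.$ The class $A^*$ satisfies $A^*\cdot\Sigma=2g-2-k$ and $e_\Sigma+\PD(A^*)=e_\Sigma-e.$ By Theorem \ref{thm_SW} (2), $N(A)$ and $N(A^*)$ are not both zero, so Theorem \ref{thm_main1} applies to one of them.

For each integer $n,$ exactly $\tau$ classes have $\langle e,\Sigma\rangle=n.$ So there are $(2g-4)\tau$ classes as in the first assertion, and $e\mapsto e_\Sigma-e$ divides them into $(g-2)\tau$ pairs. Each pair contains an Euler class. Together with their negatives, these give $(2g-4)\tau$ Euler classes.
\end{proof}

\begin{remark}\label{rmk_sharp}
Let $\varphi$ generate the deck group of an unbranched cyclic cover $\Sigma\to\Sigma'$ of degree $d.$ The series \eqref{eq_zeta} is then $(1-x^d)^{-\chi(\Sigma')},$ so for $0\leqslant k\leqslant 2g-2$ we have $a_k\neq0$ exactly when $d$ divides $k.$ Here $M\cong\Sigma'\times S^1,$ and $[\Sigma]$ is $d[\Sigma']$ plus a sum of classes of tori. By the Milnor-Wood inequality, the Euler class of a circle action vanishes on tori. So its value on $\Sigma$ is divisible by $d,$ and for these manifolds the condition in Corollary \ref{cor_numbers} (1) is necessary as well as sufficient.
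\end{remark}

\section{Exceptional components}

In this section $\Sigma=\Sigma_{0,p}$ with $p\geqslant 3,$ and $\pi_1(\Sigma)=\langle c_1,\dots,c_p\ |\ c_1\cdots c_p\rangle$ is the standard presentation. We first find fixed points with elliptic boundary holonomy, and then let the rotation angles tend to zero.

We use the conventions of \cite{RY} for the universal cover $\univcover.$ For $\theta\in\RR,$ let
$$R(\theta)=\widetilde{\exp}\begin{bmatrix}0&\pi\theta\\-\pi\theta&0\end{bmatrix}.$$
This element projects to a rotation by the angle $2\pi\theta,$ and $z=R(1)$ generates the center. Let $\mathrm{Par}_0^+$ be the conjugacy class of $\widetilde{\exp}\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right].$ A representation $\rho$ lies in $\mathcal R_1^{(+1,\dots,+1)}(\Sigma)$ if and only if the $\rho(c_i)$ have lifts in $\mathrm{Par}_0^+$ whose product is $z.$

For positive numbers $\alpha_1,\dots,\alpha_p$ with sum less than $1,$ let $\mathcal D_\alpha$ be the space of conjugacy classes of representations $\rho$ such that each $\rho(c_i)$ has a lift conjugate to $R(\alpha_i),$ and the product of these lifts is $z.$ For the opposite orientation of $\HH,$ these are the supra-maximal representations of \cite{DT} with angles $2\pi(1-\alpha_i).$

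\begin{theorem}[\cite{DT}]\label{thm_DT}
With the Goldman symplectic form, $\mathcal D_\alpha$ is symplectomorphic to $\mathbb{CP}^{p-3}$ with a non-zero multiple of the Fubini-Study form. A representation in $\mathcal D_\alpha$ sends no simple closed curve to a hyperbolic element.
\end{theorem}

To prove Theorem \ref{thm_main3}, we need the following lemma.

\begin{lemma}\label{lem_limit}
\begin{enumerate}[(1)]
\item Every representation in $\mathcal D_\alpha$ is non-elementary.
\item Let $[\rho_j]\in\mathcal D_{\alpha^j}$ with $\alpha^j\to0.$ After passing to a subsequence and conjugating, $\rho_j$ converges to a non-elementary representation $\rho,$ and the $\rho(c_i)$ have lifts in $\mathrm{Par}_0^+\cup\{\mathrm I\}$ whose product is $z.$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), an elementary group generated by non-trivial rotations either fixes a point of $\HH$ or preserves a geodesic. In the first case, the product of the lifts is conjugate to $R(\sum\alpha_i),$ which is not $z.$ In the second case, every $\alpha_i$ equals $\frac12,$ which contradicts $\sum\alpha_i<1.$
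\smallskip

For (2), lift $\rho_j$ to $\SL$ on the free generators $c_1,\dots,c_{p-1}.$ The ring of trace functions is generated by the traces of the products $c_{i_1}\cdots c_{i_l}$ with $i_1<\dots<i_l.$ These products are represented by simple closed curves, so by Theorem \ref{thm_DT} the characters of the $\rho_j$ are bounded. Conjugate each $\rho_j$ so that its tuple of generators has minimal norm in its orbit. On minimal vectors, the map given by the invariant polynomials is proper \cite{RS}. So a subsequence converges to a representation $\rho.$

The lifts of $\rho_j(c_i)$ conjugate to $R(\alpha^j_i)$ have convergent projections, and their translation numbers tend to $0.$ After passing to a further subsequence, they converge. A limit of conjugates of $R(\theta)$ as $\theta\to0^+$ lies in $\mathrm{Par}_0^+\cup\{\mathrm I\}.$ The product of the limits is still $z.$

Finally, suppose that $\rho$ is elementary. Then the non-trivial $\rho(c_i),$ being parabolic, have a common fixed point. So their lifts lie in one parabolic one-parameter subgroup of $\univcover.$ Such a subgroup does not contain $z,$ which is a contradiction.
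\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main3}]
For (1), the map $\varphi$ preserves the orientation and the weights $\alpha_i.$ Hence it preserves the relative Euler class, and it acts on $\mathcal D_\alpha$ preserving the Goldman form. By Theorem \ref{thm_DT}, the class of this form generates the real cohomology ring of $\mathcal D_\alpha.$ So $\varphi$ acts trivially on the cohomology, and its Lefschetz number is
$$\chi(\mathbb{CP}^{p-3})=p-2\neq0.$$
As $\mathcal D_\alpha$ is compact, there is a fixed point $[\rho].$ This means that $\rho\circ\varphi_\#=C\rho C^{-1}$ for some $C\in\psl.$ Sending $t$ to $C$ extends $\rho$ to $\pi_1(M).$ It is non-elementary by Lemma \ref{lem_limit} (1).
\smallskip

For (2), apply (1) with $\alpha^j=(1/j,\dots,1/j)$ for $j>p.$ We obtain $\rho_j$ and $C_j$ with $\rho_j\circ\varphi_\#=C_j\rho_jC_j^{-1}.$ By Lemma \ref{lem_limit} (2), we may assume that $\rho_j$ converges to a non-elementary representation $\rho.$ Conjugation acts properly on the non-elementary representations, so a subsequence of $\{C_j\}$ converges to some $C.$ Then $\rho\circ\varphi_\#=C\rho C^{-1},$ and $\rho$ extends to $\pi_1(M).$

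Since $M$ has one cusp, $\varphi$ permutes the punctures transitively, and $c_1,\dots,c_p$ are conjugate in $\pi_1(M).$ They are not all sent to the identity, so none of them is. By Lemma \ref{lem_limit} (2), the $\rho(c_i)$ have lifts in $\mathrm{Par}_0^+$ with product $z.$ That is, the restriction of $\rho$ to the fiber lies in $\mathcal R_1^{(+1,\dots,+1)}(\Sigma).$ The cusp group containing $c_1$ is abelian, so its image lies in the centralizer of the parabolic element $\rho(c_1),$ which is a parabolic one-parameter subgroup.
\end{proof}

\end{document}
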